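\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,esint,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
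\newcommand{\cN}{\mathcal N}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Exact ranges in weak-type characterizations]
{Exact ranges in the weak-type characterizations of Sobolev and BV spaces on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a complete doubling $p$-Poincar\'e space $(X,\rho,\mu)$, Hyt\"onen, Yang, Yuan, and Zhao proved that the Sobolev seminorm of $f$, or its total variation if $p=1$, is comparable to
\[
 \|\rho^{-1}\omega^{-1}F\|_{L^{p,\infty}(\omega^pV^{-1})}.
\]
Here $F$ is the difference or the mean oscillation of $f$, and the gauge $\omega$ is a suitable power of the distance $\rho$ or of the volume $V$. We study which gauges have this property on a given space. We obtain a necessary and sufficient condition for all doubling gauges when $p>1$, and for all radial ones when $p=1$.

For $p=1$ and $\omega=V^\gamma$, the known negative range is $\gamma<-1/d$, where $d$ is the lower dimension of $X$. We enlarge it to $\gamma<-1/d_\partial$, where $d_\partial\ge\max\{1,d\}$ measures the decay of volume along boundaries of sets, and we prove that the equivalence fails at $\gamma=-1/d_\partial$ on every space. For instance, for each $A_1$ weight on $\mathbb R^n$ it fails exactly when $\gamma\in[-1/n,0]$, although $d$ can be arbitrarily small. In general, the exponents of failure need not form an interval: every compact set between $[-1/2,0]$ and $[-1,0]$ occurs.
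\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

The size of a gradient can be read off from the level sets of difference quotients. Extending results of Nguyen \cite{Ng} and of Brezis, Van Schaftingen, and Yung \cite{BVY}, Brezis et al.\ \cite{BSVY} showed that
\begin{equation}\label{eq:BSVY}
 \sup_{\lambda>0}\lambda^p\iint_{\{|f(x)-f(y)|>\lambda|x-y|^{1+\gamma}\}}|x-y|^{\gamma p-n}\,dx\,dy
 \sim\|\nabla f\|_{L^p(\mathbb R^n)}^p
\end{equation}
holds exactly for $\gamma\ne0$ if $p>1$, and exactly for $\gamma\notin[-1,0]$ if $p=1$. The gap at $p=1$ is also present in the wavelet estimates of Cohen, Dahmen, Daubechies, and DeVore \cite{CDDD}. Frank \cite{Fr} found a version of \eqref{eq:BSVY} for mean oscillations.

These formulae were carried over to metric measure spaces $(X,\rho,\mu)$ in \cite{DLinYYZ,HKo,DLYYZ,HYYZ}. Write $V(x,r):=\mu(B(x,r))$ and $m_f(B):=\fint_B|f-\fint_Bf\,d\mu|\,d\mu$. For $x\ne y$, put
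\[
 V(x,y):=V(x,\rho(x,y)),\qquad m_f(x,y):=m_f(B(x,\rho(x,y))),\qquad\Delta f(x,y):=|f(x)-f(y)|.
\]
Let $\Ch_p(f)$ stand for $\|f\|^p_{\dot W^{1,p}(\mu)}$ if $p>1$ and for $|Df|(X)$ if $p=1$, with the value $\infty$ outside the respective space. Hyt\"onen, Yang, Yuan, and Zhao \cite[Theorems 1.1(ii) and 1.4]{HYYZ} proved that, on a complete doubling $p$-Poincar\'e space,
\begin{equation}\label{eq:HYYZ}
 \Ch_p(f)^{1/p}\sim\|\rho^{-1}\phi^{-\gamma}F\|_{L^{p,\infty}(\phi^{\gamma p}V^{-1})},
 \qquad F\in\{\Delta f,m_f\},\quad\phi\in\{\rho,V\},
\end{equation}
for all $f\in L^1_\loc(\mu)$. They allow every $\gamma\ne0$ if $p>1$. If $p=1$, they require $\gamma\notin[-1,0]$ for $\phi=\rho$ and $\gamma\notin[-1/d,0]$ for $\phi=V$, where $d$ is the lower dimension of $X$.

The sharpness of these ranges is known on particular spaces, namely on $\mathbb R^n$ and on Grushin-type examples; see \cite[Remarks 1.2 and 1.5]{HYYZ}. This leaves open what the true range is on a given space, and what else can take the place of $\phi^\gamma$. We address both questions. In particular, we show that the threshold for $\phi=V$ is governed by a different dimension, which can be much larger than $d$.

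\subsection{Main results}

Throughout, $X$ has at least two points. In conditions imposed on all balls $B$, the radius $r_B$ is understood to be at most $2\diam X$.

A \emph{gauge} is a Borel function $\omega:X\times(0,\infty)\to(0,\infty)$ such that
\[
 \omega(x,r)\sim\omega(y,t)\qquad\text{whenever }\rho(x,y)\le r\le t\le2r.
\]
We abbreviate $\omega(x,y):=\omega(x,\rho(x,y))$ and set
\[
 \cN_{p,\omega}(F):=\|\rho^{-1}\omega^{-1}F\|_{L^{p,\infty}(\omega^pV^{-1})}
 =\sup_{\lambda>0}\lambda\Big[\iint_{\{x\ne y,\ F>\lambda\rho\omega\}}\frac{\omega^p}{V}\,d\mu\,d\mu\Big]^{1/p}.
\]
We call $\omega$ \emph{admissible at $p$} if $\Ch_p(f)^{1/p}\sim\cN_{p,\omega}(F)$ for all $f\in L^1_\loc(\mu)$ and both $F\in\{\Delta f,m_f\}$. Thus \eqref{eq:HYYZ} concerns the gauges $r^\gamma$ and $V(x,r)^\gamma$. One half of admissibility needs no condition.

\begin{proposition}\label{prop:lower}
Let $p\in[1,\infty)$, let $X$ be a complete doubling $p$-Poincar\'e space, and let $\omega$ be any gauge. Then, for all $f\in L^1_\loc(\mu)$,
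\[
 \Ch_p(f)^{1/p}\lesssim\cN_{p,\omega}(\Delta f)\sim\cN_{p,\omega}(m_f).
\]
\end{proposition}

So only the upper estimate can fail, and then it fails for both choices of $F$. For $p>1$ we determine exactly when this happens.

\begin{theorem}[Sobolev characterizations]\label{thm:Sob}
Let $p\in(1,\infty)$ and let $X$ be a complete doubling $p$-Poincar\'e space. A gauge $\omega$ is admissible at $p$ if and only if
\begin{equation}\label{eq:Carl}
 \sup_{t>0}\ \sup_{B}\ \fint_B\int_0^{r_B}\one_{\{t<\omega(x,r)\le2t\}}\,\frac{dr}r\,d\mu(x)<\infty.
\end{equation}
\end{theorem}

For $\gamma\ne0$, both $r^\gamma$ and $V(x,r)^\gamma$ satisfy \eqref{eq:Carl}, the latter by reverse doubling. At $p=1$, we first treat the gauges that depend only on the radius.

\begin{theorem}[BV characterizations, radial gauges]\label{thm:rad}
Let $X$ be a complete doubling $1$-Poincar\'e space, let $\omega=\omega(r)$ be a gauge, and put $a_k:=\lfloor\log_2\omega(2^{-k})\rfloor$. Then $\omega$ is admissible at $1$ if and only if there is an upper bound for the length $n$ of the sequences of integers $k_1<\dots<k_n$ with $2^{-k_1}\le\diam X$ and
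\begin{equation}\label{eq:chain}
 0\le a_{k_{i+1}}-a_{k_i}\le k_{i+1}-k_i\qquad(1\le i<n).
\end{equation}
In particular, on every such space, $r^\gamma$ is admissible at $1$ if and only if $\gamma\notin[-1,0]$.
\end{theorem}

Our principal result concerns powers of the volume, where the answer depends on the geometry. Define the \emph{exceptional set}
\[
 \cE(X):=\{\gamma\in\mathbb R:V^\gamma\text{ is not admissible at }1\}.
\]
The points that satisfy reverse doubling with exponent $s>0$ below the scale $r$ form the Borel set
\[
 G_{s,C}(r):=\{x\in X:V(x,t)\le C(t/r)^sV(x,r)\text{ for all }0<t\le r\}.
\]
The lower dimension $d$ is the supremum of those $s$ for which some $C$ satisfies $G_{s,C}(r_B)=X$ for all balls $B$. We weaken this requirement in two ways.

Let $P(E,\cdot):=|D\one_E|$ be the perimeter measure of $E$, let $P(E):=P(E,X)$, and put $\sigma(B):=\mu(B)/r_B$. We say that $E$ \emph{$\alpha$-splits} $B$ if both $B\cap E$ and $B\setminus E$ have measure at least $\alpha\mu(B)$. We call $E$ a \emph{$K$-cut} of $B$ if it $K^{-1}$-splits $B$ and $P(E)\le K\sigma(B)$.

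\begin{definition}\label{def:dim}
\begin{enumerate}[\rm(i)]
\item The \emph{bulk dimension} $d_\mu$ is the supremum of those $s$ for which there is $C$ such that $\mu(B\cap G_{s,C}(r_B))\ge\mu(B)/C$ for all balls $B$.
\item The space has property $\mathrm R(s,K,\Lambda)$ if there is $C$ such that
\[
 P\big(E,\Lambda B\cap G_{s,C}(r_B)\big)\ge\sigma(B)/C
\]
for all balls $B$ and all $K$-cuts $E$ of $B$. The \emph{cut dimension} $d_\partial$ is the supremum of those $s$ for which there is $\Lambda\ge1$ such that $\mathrm R(s,K,\Lambda)$ holds for every $K$.
\end{enumerate}
\end{definition}

Thus $d$ asks for reverse doubling at every point, $d_\partial$ on a definite part of the boundary of every cut, and $d_\mu$ on a definite part of every ball.

\begin{theorem}[BV characterizations, volume gauges]\label{thm:vol}
Let $X$ be a complete doubling $1$-Poincar\'e space. Then $\max\{1,d\}\le d_\partial\le d_\mu<\infty$ and
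\[
 \Big\{-\frac1{d_\partial}\Big\}\cup\Big[-\frac1{d_\mu},0\Big]\ \subset\ \cE(X)\ \subset\ \Big[-\frac1{d_\partial},0\Big].
\]
In particular, for $F\in\{\Delta f,m_f\}$, the equivalence
\[
 |Df|(X)\sim\|\rho^{-1}V^{-\gamma}F\|_{L^{1,\infty}(V^{\gamma-1})},\qquad f\in L^1_\loc(\mu),
\]
holds for all $\gamma\in(-\infty,-1/d_\partial)\cup(0,\infty)$ and fails for $\gamma=-1/d_\partial$ and $\gamma=0$.
\end{theorem}

When $d_\partial=d_\mu$, this determines $\cE(X)$. That is the case for Muckenhoupt weights.

\begin{corollary}\label{cor:A1}
Let $(X,\rho,\mu_0)$ be a complete Ahlfors $D$-regular $1$-Poincar\'e space, let $w\in A_1(\mu_0)$, and let $\mu:=w\mu_0$. Then $(X,\rho,\mu)$ has $d_\partial=d_\mu=D$ and $\cE(X)=[-1/D,0]$.
\end{corollary}

For example, the measure $|x|^{a-n}\,dx$ on $\mathbb R^n$, with $0<a<n$, has $d=a$. Here \cite{HYYZ} gives the negative range $\gamma<-1/a$, whereas the exact one is $\gamma<-1/n$.

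One might expect that $\cE(X)=[-1/d_\partial,0]$ on every space. This is far from true.

\begin{theorem}[Exceptional sets]\label{thm:any}
For every compact set $\Sigma$ with $[-\frac12,0]\subset\Sigma\subset[-1,0]$, there is a compact doubling $1$-Poincar\'e space $X$ with $d_\mu=2$ and $\cE(X)=\Sigma$.
\end{theorem}

\begin{remark}
By Theorem \ref{thm:any}, the two dimensions do not decide which exponents strictly between $-1/d_\partial$ and $-1/d_\mu$ are exceptional. We give no geometric criterion for an individual exponent in that interval, nor for a general non-radial gauge at $p=1$.
\end{remark}

\subsection{Relation with known results}

The closest results are \eqref{eq:HYYZ} and the upper estimates of Dai et al.\ \cite{DLYYZ} on which it rests. Theorems \ref{thm:Sob}, \ref{thm:rad}, and \ref{thm:vol} contain all cases of \eqref{eq:HYYZ}, and our proofs use neither of these results. Since $d_\partial\ge1$, the earlier volume range is enlarged on every space with $d<1$.

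The subsequent paper \cite{DHYYZ} strengthens the lower estimate in \eqref{eq:HYYZ}, replacing the supremum over $\lambda$ by a lower limit for suitable $\gamma$. In \cite{BPY}, the gauge $V^{1/p}$ is treated for $p$-energy forms with $p>1$. Weighted Euclidean estimates for difference quotients are studied in \cite{ZYY,PSSY}.

Several of our tools are borrowed. The passage to level sets by the coarea formula follows \cite{CDDD}. Oscillations defined by quantiles go back to John and Str\"omberg \cite{St}, and medians are used for the present functionals in \cite{DHYYZ}. Our staircase functions adapt the Cantor examples of \cite{BSVY}. The proof that $-1/d_\partial$ is exceptional combines two ideas from other subjects. One is the method of David and Semmes \cite{DS} of replacing a set by the minimizer of a penalized perimeter, which satisfies De Giorgi's density estimates; see \cite{KKLS} for such estimates in metric spaces. The other, in the spirit of Furstenberg \cite{Fu}, is to pass to cubes on which an average dimension is nearly extremal.

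\subsection{Organization and notation}

After the preliminaries in Section \ref{sec:prelim}, we discretize the weak-type norms and prove Proposition \ref{prop:lower} in Section \ref{sec:discrete}. Theorems \ref{thm:Sob}, \ref{thm:rad}, and \ref{thm:vol} are proved in Sections \ref{sec:Sob}, \ref{sec:rad}, and \ref{sec:vol}, respectively. Section \ref{sec:ex} contains the proofs of Corollary \ref{cor:A1} and Theorem \ref{thm:any}.

Balls are open and come with a centre and a radius, and $\Lambda B$ is the concentric ball of radius $\Lambda r_B$. We write $a\lesssim b$ for $a\le Cb$ and $a\sim b$ for $a\lesssim b\lesssim a$. Implicit constants may depend on the space, the gauge, and the fixed parameters. They never depend on the function, the ball, or the level $\lambda$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sobolev and BV spaces}

A doubling space is a \emph{$p$-Poincar\'e space} if $m_f(B)\lesssim r_B(\fint_{\lambda_0B}g^p\,d\mu)^{1/p}$ for a fixed $\lambda_0\ge1$, all balls $B$, all $f\in L^1_\loc(\mu)$, and all upper gradients $g$ of $f$. If it is complete, it is quasiconvex \cite[Theorem 8.3.2]{HKST}, so its metric is bi-Lipschitz equivalent to a geodesic one. In particular, it is connected, and hence $d>0$.

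For $p>1$, the seminorm $\|f\|_{\dot W^{1,p}(\mu)}$ is the infimum of $\|g\|_{L^p(\mu)}$ over the upper gradients $g$ of representatives of $f$; see \cite[Section 2]{HYYZ} for equivalent definitions. Let $\Lip u(x):=\limsup_{y\to x}|u(y)-u(x)|/\rho(x,y)$. For an open set $U$, the total variation $|Df|(U)$ is the infimum of $\liminf_n\int_U\Lip u_n\,d\mu$ over locally Lipschitz $u_n\to f$ in $L^1_\loc(U)$. (In a complete doubling Poincar\'e space, the upper and lower pointwise Lipschitz constants of such $u_n$ agree almost everywhere \cite{Ch}, so this is the variation used in \cite{HYYZ}.)

If $u_N$ are locally Lipschitz and $u_N\to f$ in $L^1_\loc(\mu)$, then
\begin{equation}\label{eq:lsc}
 \Ch_p(f)\le\liminf_{N\to\infty}\int_{B(x_0,N)}(\Lip u_N)^p\,d\mu.
\end{equation}
For $p=1$ this follows from the definition. For $p>1$ it is the usual consequence of the lemmas of Mazur and Fuglede \cite[Section 7.3]{HKST}.

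We use the following standard facts for functions of finite total variation on a complete doubling $1$-Poincar\'e space; see \cite{Mi,Am} and, for (B5), \cite[Theorem 9.1.15]{HKST}.
\begin{enumerate}[\rm(B1)]
\item $|Df|$ extends to a Radon measure. On an open set it depends only on the values of $f$ there, and it is lower semicontinuous under $L^1_\loc$ convergence. A uniformly bounded sequence with bounded total variations has a subsequence converging in $L^1_\loc$.
\item Truncation does not increase $|Df|$. If $f$ is bounded and $\eta:X\to[0,1]$ is Lipschitz, then $|D(\eta f)|\le\eta|Df|+|f|(\Lip\eta)\mu$.
\item $P(X\setminus E,\cdot)=P(E,\cdot)$ and $P(E\cup E',\cdot)+P(E\cap E',\cdot)\le P(E,\cdot)+P(E',\cdot)$.
\item The coarea formula $|Df|(Y)=\int_{\mathbb R}P(\{f>t\},Y)\,dt$ holds for Borel sets $Y$. In particular, between any ball $B$ and $2B$ there is a concentric ball of perimeter $\lesssim\sigma(B)$.
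\item If $X$ is geodesic, there is $\kappa>1$ such that, for all balls $B$,
\[
 \Big(\fint_B\Big|f-\fint_Bf\,d\mu\Big|^\kappa\,d\mu\Big)^{1/\kappa}\lesssim\frac{|Df|(B)}{\sigma(B)}.
\]
In particular, $P(E,B)\gtrsim\alpha\sigma(B)$ if $E$ $\alpha$-splits $B$.
\end{enumerate}

\subsection{Nets and quantiles}\label{ss:nets}

Let $X$ be connected and doubling, and put
\[
 \mathbb K:=\{k\in\mathbb Z:2^{-k}\le\tfrac1{20}\diam X\}.
\]
For $k\in\mathbb K$, let $\cB_k$ consist of the balls of radius $2^{-k}$ centred on a maximal $2^{-k-2}$-separated set. The balls $\frac14B$, $B\in\cB_k$, cover $X$, and for fixed $\Lambda$ the balls $\Lambda B$ have bounded overlap. Let $\cB$ be the disjoint union of the $\cB_k$, and write $\omega_B:=\omega(z,r)$ for $B=B(z,r)$.

For $\alpha\in(0,\frac12)$, let $J_f(B):=[t_-,t_+]$, where
\begin{align*}
 t_-&:=\sup\{t:\mu(B\cap\{f<t\})\le\alpha\mu(B)\},\\
 t_+&:=\inf\{t:\mu(B\cap\{f>t\})\le\alpha\mu(B)\}.
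\end{align*}
The \emph{quantile oscillation} is $o_f(B):=t_+-t_-$. Each of $B\cap\{f\le t_-\}$ and $B\cap\{f\ge t_+\}$ has measure at least $\alpha\mu(B)$. Hence $\{f>t\}$ $\alpha$-splits $B$ for $t_-<t<t_+$, and
\begin{equation}\label{eq:om}
 \alpha\,o_f(B)\le\fint_B|f-c|\,d\mu\qquad(c\in\mathbb R).
\end{equation}
For the same reason, $t_\pm\to f(x)$ when $B\ni x$ shrinks to a Lebesgue point $x$.

Call two balls of $\cB$ \emph{neighbours} if they belong to equal or consecutive generations and their halves meet. Their intersection then contains a ball of comparable radius. Since $\mu(B\cap\{f\notin J_f(B)\})\le2\alpha\mu(B)$, there is $\alpha_0>0$, depending only on the doubling constant, such that for $\alpha\le\alpha_0$
\begin{equation}\label{eq:nb}
 J_f(B)\cap J_f(B')\ne\varnothing\qquad\text{whenever $B$ and $B'$ are neighbours}.
\end{equation}
We also take $\alpha_0$ so small that $V(y,r_B/16)>\alpha_0\mu(B)$ for all $y\in B$. Unless stated otherwise, $\alpha=\alpha_0$.

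\section{Discrete weak-type norms}\label{sec:discrete}

For nonnegative numbers $c=(c_B)_{B\in\cB}$, define
\[
 [c]_{p,\omega}^p:=\sup_{\lambda>0}\lambda^p\sum_{B:\ c_B>\lambda r_B\omega_B}\omega_B^p\,\mu(B).
\]
This quantity is monotone in $c$. Splitting the range of $c_B/(r_B\omega_B)$ into dyadic intervals gives, for all $\lambda>0$ and $M\ge2$,
\begin{equation}\label{eq:layer}
 \sum_{B:\ \lambda/M\le c_B/(r_B\omega_B)\le\lambda M}\Big(\frac{c_B}{r_B}\Big)^p\mu(B)\lesssim[c]_{p,\omega}^p\log M.
\end{equation}

\begin{lemma}\label{lem:disc}
Let $X$ be connected and doubling, let $p\in[1,\infty)$ and $\alpha\in(0,\alpha_0]$, and let $\omega$ be a gauge. Then, for all $f\in L^1_\loc(\mu)$,
\[
 \cN_{p,\omega}(\Delta f)\sim\cN_{p,\omega}(m_f)\sim[o_f]_{p,\omega}.
\]
\end{lemma}

\begin{proof}
We drop the subscripts $p,\omega$ and write $d\mathfrak m:=\omega^pV^{-1}\,d\mu\,d\mu$.

\emph{Step 1: both norms dominate $[o_f]$.} For $B=B(z,r)\in\cB$, connectedness gives a point at distance $4r$ from $z$. Let $B^\dagger$ be the ball of radius $r$ around it. On $B\times B^\dagger$ we have $2r<\rho<6r$. Hence these products have bounded overlap, and $\mathfrak m(B\times B^\dagger)\sim\omega_B^p\mu(B)$. On $B\times B^\dagger$, \eqref{eq:om} gives $m_f(x,y)\gtrsim m_f(B)\gtrsim o_f(B)$. Also, for each $y\in B^\dagger$, we have $\Delta f(x,y)\ge o_f(B)/2$ for all $x$ in one of the sets $B\cap\{f\le t_-\}$ and $B\cap\{f\ge t_+\}$. Summing over the balls with $o_f(B)>\lambda r_B\omega_B$ proves the claim.

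\emph{Step 2: a pointwise bound.} For $x\ne y$, let $k=k(x,y)$ be the largest element of $\mathbb K$ with $2^{-k}\ge4\rho(x,y)$. If there is none, then $X$ is bounded, and we take $k=\min\mathbb K$. In both cases $2^{-k}\sim\rho(x,y)$. For $j\ge0$, put
\[
 S_ic:=\sum_{B\in\cB_i}c_B\one_{50B},\qquad
 T_jc(x,y):=S_{k+j}c(x)+S_{k+j}c(y)+\fint_{B(x,\rho(x,y))}S_{k+j}c\,d\mu.
\]
Let $u,v$ be Lebesgue points of $f$ within distance $\rho(x,y)$ of $x$. In the first case, $u,v\in\frac12B$ for a common $B\in\cB_k$. In the second case, connectedness joins them by a chain of distinct neighbours in $\cB_k$, each of which satisfies $50B=X$. Continue from there to $u$ and to $v$ through neighbours of successive generations. By \eqref{eq:nb},
\[
 |f(u)-f(v)|\le\sum_{j\ge0}\big[S_{k+j}o_f(u)+S_{k+j}o_f(v)\big].
\]
Therefore $\Delta f+m_f\lesssim\sum_{j\ge0}T_jo_f$ almost everywhere.

\emph{Step 3: the estimate of $T_j$.} Bounded overlap, Jensen's inequality, and Fubini's theorem give
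\begin{equation}\label{eq:T1}
 \iint\Big(\frac{T_jc}{\rho\omega}\Big)^p\,d\mathfrak m\lesssim\sum_k2^{kp}\|S_{k+j}c\|_{L^p(\mu)}^p
 \lesssim2^{-jp}\sum_B\Big(\frac{c_B}{r_B}\Big)^p\mu(B).
\end{equation}
A ball $B\in\cB_{k+j}$ contributes to $T_jc(x,y)$ only if it lies within distance $\lesssim2^{-k}$ of $x$ and $y$. Iterating the doubling properties of $\omega$ and $\mu$, we obtain $C_0\ge1$ such that
\begin{equation}\label{eq:T2}
 \frac{T_jc}{\rho\omega}\le C_0^{j+1}\sup_B\frac{c_B}{r_B\omega_B},\qquad
 \mathfrak m(\{T_jc\ne0\})\le C_0^{j+1}\sum_{B:\ c_B\ne0}\omega_B^p\mu(B).
\end{equation}
Given $\lambda$, let $M:=(2C_0)^{j+1}$. Split $c$ into three parts according as $c_B/(r_B\omega_B)$ is below $\lambda/M$, above $\lambda M$, or in between. Apply the two bounds in \eqref{eq:T2} to the first two parts. Apply Chebyshev's inequality, \eqref{eq:T1}, and \eqref{eq:layer} to the third. The result is
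\[
 \lambda^p\,\mathfrak m(\{T_jc>\lambda\rho\omega\})\lesssim(j+1)2^{-jp}[c]^p.
\]
If $\sum_jT_jc>\lambda\rho\omega$, then $T_jc>\frac142^{-j/2}\lambda\rho\omega$ for some $j$. Hence
\[
 \cN\Big(\sum_jT_jc\Big)^p\lesssim\sum_j(j+1)2^{-jp/2}[c]^p\lesssim[c]^p.
\]
Together with Step 2, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
It remains to show that $\Ch_p(f)\lesssim[o_f]_{p,\omega}^p$. Fix $x_0\in X$ and $N\in\mathbb N$. Let $R:=B(x_0,N)$, let $f_N$ be the truncation of $f$ at $\pm N$, and let $e_B:=o_{f_N}(B)/r_B$. Quantiles commute with truncation, so $o_{f_N}\le o_f$.

Let $n$ be large, and consider the balls $B\in\cB_k$ with $B\subset2R$ and $n<k\le2n$. They satisfy $e_B\le2^{Cn}$ and $2^{-Cn}\le\omega_B\le2^{Cn}$, with $C$ independent of $N$. Applying \eqref{eq:layer} to those with $e_B>2^{-n}$, we get
\[
 \frac1n\sum_{k=n+1}^{2n}\ \sum_{B\in\cB_k,\ B\subset2R}e_B^p\mu(B)\lesssim[o_f]_{p,\omega}^p+2^{-np}\mu(2R).
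\]
So the inner sum is $\lesssim[o_f]_{p,\omega}^p+1/N$ for arbitrarily large $k$.

Let $(\varphi_B)_{B\in\cB_k}$ be a partition of unity with $\supp\varphi_B\subset\frac12B$ and Lipschitz constants $\lesssim2^k$. Put $g_k:=\sum_B\varphi_B\max J_{f_N}(B)$. Then $g_k\to f_N$ boundedly almost everywhere, and \eqref{eq:nb} gives $\Lip g_k\lesssim\sum_{B\in\cB_k}e_B\one_B$. For a suitable $k$, the function $u_N:=g_k$ therefore satisfies
\[
 \|u_N-f_N\|_{L^1(R)}\le\frac1N,\qquad\int_R(\Lip u_N)^p\,d\mu\lesssim[o_f]_{p,\omega}^p+\frac1N.
\]
Now \eqref{eq:lsc} completes the proof.
\end{proof}

Thus $\omega$ is admissible at $p$ if and only if
\begin{equation}\label{eq:upper}
 [o_f]_{p,\omega}^p\lesssim\Ch_p(f)\qquad\text{for all }f\in L^1_\loc(\mu),
\end{equation}
and any $\alpha\in(0,\alpha_0]$ may be used here.

\begin{convention}
In Sections \ref{sec:Sob}--\ref{sec:vol} we assume that $X$ is geodesic. This is no loss. A bi-Lipschitz change of metric preserves the class of gauges, and it changes $\Ch_p(f)$, $\cN_{p,\omega}(\Delta f)$, and the perimeter measures by bounded factors. By Proposition \ref{prop:lower}, it preserves admissibility. Every ball of one metric lies between two balls of the other with comparable radii and measures. Hence the conditions in Theorems \ref{thm:Sob} and \ref{thm:rad} and the numbers $d$, $d_\partial$, $d_\mu$ are preserved as well.
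\end{convention}

We shall use that distance functions oscillate on every ball. Given $x_0\in X$ and $B=B(z,r)\in\cB$, there are $y,y'$ within distance $r/2$ of $z$ such that $\rho(x_0,y)-\rho(x_0,y')=r/4$. Indeed, if $\rho(x_0,z)\ge r/4$, take $y=z$ and $y'$ on a geodesic from $z$ to $x_0$; otherwise take $y'=x_0$. Let $t_B$ be the mean of the two distances. The balls $B(y,r/16)$ and $B(y',r/16)$ show that
\begin{equation}\label{eq:dist}
 \mu\big(B\cap\{\pm(\rho(x_0,\cdot)-t_B)>r_B/16\}\big)>\alpha_0\mu(B)\qquad\text{for both signs}.
\end{equation}

\section{Sobolev characterizations}\label{sec:Sob}

\begin{proof}[Proof of Theorem \ref{thm:Sob}]
The boxes $B\times(r_B/2,r_B]$, $B\in\cB$, have bounded overlap, and $\omega\sim\omega_B$ on each. They cover all $(x,r)$ with $r\le\frac1{40}\diam X$, and the remaining radii in \eqref{eq:Carl} have bounded $dr/r$ measure. Hence \eqref{eq:Carl} is equivalent to
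\begin{equation}\label{eq:Carl2}
 \sum_{\substack{B\in\cB:\ B\subset R,\ r_B\le r_R\\ t<\omega_B\le2t}}\mu(B)\lesssim\mu(R)\qquad\text{for all balls $R$ and all $t>0$}.
\end{equation}

Assume \eqref{eq:Carl2}, and let $g\in L^p(\mu)$ be an upper gradient of $f$. By Keith and Zhong \cite{KZ}, $X$ is a $q$-Poincar\'e space for some $q\in[1,p)$. With $\mathcal M$ the Hardy--Littlewood maximal operator, \eqref{eq:om} gives $o_f(B)\le r_B\inf_BH$, where $H:=C(\mathcal Mg^q)^{1/q}$.

Fix $\lambda>0$ and $i\in\mathbb Z$. The balls with $o_f(B)>\lambda r_B\omega_B$ and $2^i<\lambda\omega_B\le2^{i+1}$ lie in $\{H>2^i\}$. Any finite family of them has a disjoint subfamily such that each ball lies in the triple of a selected ball of no smaller radius. By \eqref{eq:Carl2}, the sum of their measures is therefore $\lesssim\mu(\{H>2^i\})$. Summing over $i$,
\[
 [o_f]_{p,\omega}^p\lesssim\sum_{i\in\mathbb Z}2^{ip}\mu(\{H>2^i\})\lesssim\|g\|_{L^p(\mu)}^p.
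\]
This is \eqref{eq:upper}.

Conversely, assume \eqref{eq:upper}. For $R=B(x_0,r_R)$, let $f:=\min\{\rho(x_0,\cdot),r_R\}$. Then $\Ch_p(f)\lesssim\mu(R)$, and \eqref{eq:dist} gives $o_f(B)\ge r_B/8$ for all $B\in\cB$ with $B\subset R$. The level $\lambda=1/(17t)$ in \eqref{eq:upper} now yields \eqref{eq:Carl2}.
\end{proof}

\section{BV characterizations with radial gauges}\label{sec:rad}

From now on $p=1$, and we write $[c]_\omega:=[c]_{1,\omega}$. The sufficiency in Theorem \ref{thm:rad} rests on a function of two variables whose increments control single generations of balls. For $f$ of finite total variation and $a,b>0$, let
\[
 \Phi(a,b):=\inf_\eta\Big\{\int_X(1-\eta)\,d|Df|+\int_X(a\eta+b\Lip\eta)\,d\mu\Big\},
\]
where $\eta:X\to[0,1]$ is Lipschitz. This function is nondecreasing in both variables, and $0\le\Phi\le|Df|(X)$.

\begin{lemma}\label{lem:Phi}
There is $L$, depending only on $X$, such that for all $a>0$, $k\in\mathbb K$, and $b=2^{-k}a$,
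\[
 a\sum_{B\in\cB_k:\ o_f(B)>Lb}\mu(B)\lesssim\Phi(2a,2b)-\Phi(a,b).
\]
\end{lemma}

\begin{proof}
Let $\cF$ be a nonempty finite family of the balls in the sum. Let $U$ be its union and $W:=a\sum_{B\in\cF}\mu(B)$. Choose $\eta$ within $\varepsilon$ of the infimum $\Phi(2a,2b)$, and put $e:=a\eta+b\Lip\eta$. Testing $\Phi(a,b)$ with $\eta$ gives
\[
 \int_Xe\,d\mu\le\Phi(2a,2b)-\Phi(a,b)+\varepsilon.
\]
Testing $\Phi(2a,2b)$ with $\max\{\eta,\zeta\}$, where $\zeta:=(1-2^k\dist(\cdot,U))_+$, gives
\[
 \int_U(1-\eta)\,d|Df|\le\varepsilon+2\int_X(a\zeta+b\Lip\zeta)\,d\mu\lesssim\varepsilon+W.
\]

For $B\in\cF$, truncate $f$ to $J_f(B)$ and rescale the result to a function $u:X\to[0,1]$. Then $|Du|\le|Df|/(Lb)$ and $o_u(B)=1$. The function $v:=(1-\eta)u$ satisfies $|u-v|\le\eta$. By \eqref{eq:om}, (B5), and (B2),
\[
 a\mu(B)\lesssim b|Dv|(B)+a\int_B\eta\,d\mu\le\frac1L\int_B(1-\eta)\,d|Df|+\int_Be\,d\mu.
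\]
Summing over $\cF$ with bounded overlap, we find
\[
 W\lesssim L^{-1}(\varepsilon+W)+\Phi(2a,2b)-\Phi(a,b)+\varepsilon,
\]
with a constant independent of $L$. For large $L$, the term $L^{-1}W$ is absorbed. Let $\varepsilon\to0$ and exhaust the sum by finite families.
\end{proof}

The next lemma gives the necessity. We state it for general gauges, since it is used again in Section \ref{sec:vol}.

\begin{lemma}\label{lem:stair}
Let $\omega$ be admissible at $1$. Let $k_1<\dots<k_n$ belong to $\mathbb K$, and let $a_1,\dots,a_n$ be integers with $0\le a_{i+1}-a_i\le k_{i+1}-k_i$. Let $\cF_i\subset\cB_{k_i}$ consist of balls contained in a ball $R$. Suppose that, for some $\lambda>0$ and $M\ge2$,
\[
 M^{-1}\le\lambda2^{-a_i}\omega_B\le M\qquad(B\in\cF_i,\ 1\le i\le n).
\]
Then $\sum_{i=1}^n\sum_{B\in\cF_i}\mu(B)\lesssim\mu(R)\log M$.
\end{lemma}

\begin{proof}
Put $l_i:=2^{-k_i}/16$. Let $\Gamma_1:=\mathbb R$, viewed as the union of the dyadic intervals of length $l_1$. Obtain $\Gamma_{i+1}$ by keeping, in each interval of $\Gamma_i$, the leftmost $2^{(k_{i+1}-k_i)-(a_{i+1}-a_i)}$ dyadic intervals of length $l_{i+1}$. The assumption on the $a_i$ makes this possible. The set $\Gamma_i$ has period $l_1$ and density $2^{a_1-a_i}$. A primitive $\psi$ of $2^{a_n}\one_{\Gamma_n}$ increases by $2^{a_i}l_i$ across each interval of $\Gamma_i$.

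Let $x_0$ be the centre of $R$, and put
\[
 f_\tau:=\psi\big(\min\{\rho(x_0,\cdot),r_R\}+\tau\big),\qquad\tau\in[0,l_1].
\]
By the chain rule and Fubini's theorem, the mean of $|Df_\tau|(X)$ over $\tau$ is at most $2^{a_1}\mu(2R)$. If $B\in\cF_i$ and $t_B+\tau\in\Gamma_i$, then \eqref{eq:dist} gives $o_{f_\tau}(B)\ge2^{a_i}l_i$. Apply \eqref{eq:layer} with $c_B=2^{a_i}l_i$ for these balls and $c_B=0$ for the others. By \eqref{eq:upper},
\[
 \sum_{i=1}^n\sum_{B\in\cF_i}2^{a_i}\mu(B)\one_{\Gamma_i}(t_B+\tau)\lesssim|Df_\tau|(X)\log M.
\]
Take the mean over $\tau$ and divide by $2^{a_1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rad}]
Put $b_k:=a_k-k$, and order $\mathbb K$ by setting $k\preceq l$ if $a_k\le a_l$ and $b_k\ge b_l$. The chains of this partial order are the sequences in $\mathbb K$ that satisfy \eqref{eq:chain}. At most five integers with $2^{-k}\le\diam X$ lie outside $\mathbb K$, so the condition of the theorem says that chains have bounded length.

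Suppose that they do. Grouping each $k$ by the length of the longest chain ending at $k$, as in Mirsky's theorem, we split $\mathbb K$ into finitely many antichains. If $k\ne l$ lie in one antichain, then, after interchanging them if necessary, $a_l\ge a_k+1$ and $b_l\ge b_k+1$. By the monotonicity of $\Phi$, the sum over an antichain telescopes:
\[
 \sum_k\big[\Phi(\lambda2^{a_k+1},\lambda2^{b_k+1})-\Phi(\lambda2^{a_k},\lambda2^{b_k})\big]\le|Df|(X)\qquad(\lambda>0).
\]
Since $2^{a_k}\le\omega_B<2^{a_k+1}$ on $\cB_k$, Lemma \ref{lem:Phi} gives
\[
 \lambda\sum_{B:\ o_f(B)>L\lambda r_B\omega_B}\omega_B\mu(B)\lesssim|Df|(X),
\]
which is \eqref{eq:upper}.

Conversely, let $\omega$ be admissible and let $k_1<\dots<k_n$ be a chain in $\mathbb K$. Take a ball $R$ of radius $4\cdot2^{-k_1}$, and let $\cF_i$ consist of the balls of $\cB_{k_i}$ that meet $\frac14R$. Lemma \ref{lem:stair}, with the integers $a_{k_i}$, $\lambda=1$, and $M=2$, gives $n\lesssim1$.

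Finally, let $\omega(r)=r^\gamma$, so that $a_k=\lfloor-\gamma k\rfloor$. If $\gamma\in[-1,0]$, then all of $\mathbb K$ is a chain. Otherwise $k\preceq l$ forces $l-k$ to be bounded. This completes the proof.
\end{proof}

\section{BV characterizations with volume gauges}\label{sec:vol}

This section proves Theorem \ref{thm:vol}. We first derive the upper estimate from property $\mathrm R$ for a single value of $K$. We then show that property $\mathrm R$ can be tested on regular sets, and that nearly extremal regular sets are counterexamples at the endpoint.

\subsection{The upper estimate}

\begin{proposition}\label{prop:up}
For every $\Lambda\ge1$ there is $K_0=K_0(X,\Lambda)$ with the following property. If $s>0$ and $\mathrm R(s,K_0,\Lambda)$ holds, then $V^\gamma$ is admissible at $1$ for all $\gamma<-1/s$.
\end{proposition}

Fix $s_1\in(0,s)$ and $H\ge1$. We call a family $\cF\subset\cB$ \emph{heavy} if
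\begin{equation}\label{eq:heavy}
 \mu(B')\ge H^{-1}(r_{B'}/r_B)^{s_1}\mu(B)
\end{equation}
whenever $B,B'\in\cF$, $r_{B'}\le r_B$, and $\Lambda B\cap\Lambda B'\ne\varnothing$.

\begin{lemma}\label{lem:heavy}
There is $K_0=K_0(X,\Lambda)$ such that $\mathrm R(s,K_0,\Lambda)$ implies the following. If $\cF$ is a finite heavy family and $E$ $\alpha_0$-splits each of its balls, then $\sum_{B\in\cF}\sigma(B)\lesssim P(E)$.
\end{lemma}

\begin{proof}
Assume that $P(E)<\infty$, and list $\cF$ as $B_1,\dots,B_m$ with nondecreasing radii. By (B4), there are balls
\[
 \Lambda B_i\subset B_i'\subset2\Lambda B_i,\qquad3\Lambda B_i\subset B_i''\subset6\Lambda B_i
\]
of perimeter at most $C_1\sigma(B_i)$, where $C_1=C_1(X,\Lambda)$. Put $K_0:=\max\{3C_1,2/\alpha_0\}$.

We remove excess perimeter, starting from $E_1:=E$. If $P(E_i,3\Lambda B_i)>2C_1\sigma(B_i)$, call $i$ \emph{filled} and put $E_{i+1}:=E_i\cup B_i''$. Otherwise put $E_{i+1}:=E_i$. For filled $i$ we have $P(E_{i+1},3\Lambda B_i)=0$, so (B3) gives $P(E_{i+1})\le P(E_i)-C_1\sigma(B_i)$. Hence
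\begin{equation}\label{eq:filled}
 C_1\sum_{i\text{ filled}}\sigma(B_i)\le P(E).
\end{equation}
The measure $\nu:=P(E,\cdot)+\sum_{i\text{ filled}}P(B_i'',\cdot)$ thus has mass at most $2P(E)$, and it dominates every $P(E_i,\cdot)$.

Next consider the indices $i$ with $\mu(B_i\cap E_i\setminus E)\ge\frac12\alpha_0\mu(B_i)$. For them,
\[
 \sigma(B_i)\lesssim\frac1{r_{B_i}}\sum_{\substack{l<i,\ l\text{ filled}\\ B_l''\cap B_i\ne\varnothing}}\mu(B_l'').
\]
Each $B_l''$ meets boundedly many balls of any one generation with radius at least $r_{B_l}$. Summing a geometric series and using \eqref{eq:filled}, we see that these indices contribute $\lesssim P(E)$.

Let $i$ be any remaining index that is not filled. The set $E_i\cap B_i'$ $\frac12\alpha_0$-splits $B_i$. Its perimeter measure is carried by $3\Lambda B_i$, so it has mass at most $3C_1\sigma(B_i)$ by (B3). Thus this set is a $K_0$-cut of $B_i$, and it agrees with $E_i$ in $\Lambda B_i$. Property $\mathrm R(s,K_0,\Lambda)$ gives
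\[
 \sigma(B_i)\le C\nu(G_i),\qquad G_i:=\Lambda B_i\cap G_{s,C}(r_{B_i}).
\]
If $G_i\cap G_l\ne\varnothing$ and $l<i$, then doubling gives $\mu(B_l)\lesssim(r_{B_l}/r_{B_i})^s\mu(B_i)$. Since $s_1<s$, \eqref{eq:heavy} forces $r_{B_l}\sim r_{B_i}$. So the sets $G_i$ have bounded overlap, and the remaining indices contribute $\lesssim\nu(X)\le2P(E)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:up}]
Choose $s_1<s$ with $s_1|\gamma|>1$. Fix $\lambda>0$ and put $h_B:=\lambda r_B\mu(B)^\gamma$. For a finite family $\cF\subset\cB$ with $o_f(B)>h_B$, we must show that $\sum_{B\in\cF}h_B\sigma(B)\lesssim|Df|(X)$.

For $B'\in\cF$, let $\mathcal A(B')$ consist of those $B\in\cF$ with $r_B\ge r_{B'}$ and $\Lambda B\cap\Lambda B'\ne\varnothing$ for which \eqref{eq:heavy} fails. For these,
\[
 \frac{h_B}{h_{B'}}=\frac{r_B}{r_{B'}}\Big(\frac{\mu(B')}{\mu(B)}\Big)^{|\gamma|}\le H^{-|\gamma|}\Big(\frac{r_{B'}}{r_B}\Big)^{s_1|\gamma|-1}.
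\]
There are boundedly many of them in each generation. We can therefore fix $H$, independently of $f$, $\lambda$, and $\cF$, so that $\sum_{B\in\mathcal A(B')}h_B\le h_{B'}/2$.

Choose open intervals $I_B\subset J_f(B)$ of length $h_B$, and put
\[
 I^*_{B'}:=I_{B'}\setminus\bigcup_{B\in\mathcal A(B')}I_B.
\]
Then $|I^*_{B'}|\ge h_{B'}/2$. By construction, each family $\cF_t:=\{B\in\cF:t\in I_B^*\}$ is heavy, and $\{f>t\}$ $\alpha_0$-splits all its balls. Lemma \ref{lem:heavy} and the coarea formula give
\[
 \sum_{B\in\cF}h_B\sigma(B)\le2\int_{\mathbb R}\sum_{B\in\cF_t}\sigma(B)\,dt\lesssim\int_{\mathbb R}P(\{f>t\})\,dt=|Df|(X).\qedhere
\]
\end{proof}

\subsection{Regular sets}

We call a set $\Omega$ with $0<P(\Omega)<\infty$ \emph{$(A,r)$-regular} if, for every ball $B$ centred on $\supp P(\Omega,\cdot)$ with $r_B\le r$,
\[
 \Omega\ \text{$A^{-1}$-splits }B\qquad\text{and}\qquad P(\Omega,B)\le A\sigma(B).
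\]
By (B5), such balls satisfy $P(\Omega,B)\sim\sigma(B)$, with constants depending on $A$.

\begin{lemma}\label{lem:reg}
For every $K$ there are $A$ and $T$ with the following property. Let $E$ be a $K$-cut of a ball $B$ of radius $r$, and let $U$ be an open set with $P(E,U)\le\sigma(B)/T$. Then there is an $(A,r)$-regular set $\Omega$ such that
\[
 P(\Omega)\le(K+1)\sigma(B)\qquad\text{and}\qquad P(\Omega,B\setminus U)\ge\sigma(B)/T.
\]
\end{lemma}

\begin{proof}
For $T\ge1$, minimize
\[
 \mathcal J(u):=|Du|(X)+T|Du|(U)+\frac Tr\int_X|u-\one_E|\,d\mu
\]
over measurable $u:X\to[0,1]$. A minimizer exists by (B1) and Fatou's lemma. By (B4), $\mathcal J(u)=\int_0^1\mathcal J(\one_{\{u>t\}})\,dt$, so some minimizer has the form $\one_\Omega$.

We have $\mathcal J(\one_\Omega)\le\mathcal J(\one_E)\le(K+1)\sigma(B)$. This gives the bound for $P(\Omega)$, and also
\[
 \mu(\Omega\triangle E)\le\frac{K+1}T\mu(B),\qquad P(\Omega,U)\le\frac{K+1}T\sigma(B).
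\]
For large $T=T(K)$, the set $\Omega$ therefore $(2K)^{-1}$-splits $B$. By (B5), $P(\Omega,B)\gtrsim\sigma(B)/K$. Increasing $T$ if necessary, we get $P(\Omega,B\setminus U)\ge\sigma(B)/T$.

It remains to prove regularity. Let $x\in X$ and $0<t<t'\le2r$. Take a Lipschitz function $\eta:X\to[0,1]$ that is supported in $B(x,t')$, equals $1$ on $B(x,t)$, and has $\Lip\eta\le2/(t'-t)$. Comparing $\one_\Omega$ with $(1-\eta)\one_\Omega$ and using (B2), we obtain
\begin{equation}\label{eq:cacc}
 P(\Omega,B(x,t))\le\int_\Omega\Big[(1+T)\Lip\eta+\frac Tr\eta\Big]\,d\mu\le\frac{6T}{t'-t}\,\mu(\Omega\cap B(x,t')).
\end{equation}
The same holds for $X\setminus\Omega$, which is a minimizer for $X\setminus E$. The choice $t'=2t$ gives the upper bound for the perimeter.

Now let $t\le r$, and put $t_i:=(1+2^{-i})t/2$ and $\theta_i:=\mu(\Omega\cap B(x,t_i))/V(x,t)$ for $i\ge0$. If $\theta_0$ is small, then $\Omega$ occupies at most half of each $B(x,t_i)$. Then (B5) and \eqref{eq:cacc} give
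\[
 \theta_{i+1}\le(CT2^i\theta_i)^\kappa.
\]
Since $\kappa>1$, this forces $\theta_i\to0$ once $\theta_0$ is below a positive threshold depending only on $T$ and $X$. In that case $\Omega\cap B(x,t/2)$ is null, so $x\notin\supp P(\Omega,\cdot)$. The same argument applies to $X\setminus\Omega$. Hence $\Omega$ is $(A,r)$-regular with $A=A(T,X)$.
\end{proof}

\subsection{Cubes of extremal dimension}

By \cite[Theorem 2.2]{HKa}, every nonempty closed set $S\subset X$ has a \emph{dyadic system}. This is a sequence $(\cD_j)_{j\in\mathbb Z}$ of successively finer Borel partitions of $S$ in which each $Q\in\cD_j$ has a centre $z_Q\in Q$ with
\[
 S\cap B(z_Q,\ell_Q/3)\subset Q\subset B(z_Q,2\ell_Q),\qquad\ell_Q:=16^{-j}.
\]
Let $\mathscr M$ be a nonempty set of pairs $(\nu,r)$, where $\nu$ is a nonzero Radon measure and $0<r\le2\diam X$. A \emph{cell} of $\mathscr M$ consists of such a pair, a dyadic system on $\supp\nu$, and one of its cubes $Q$ with $\ell_Q\le r/40$. Note that $\nu(Q)>0$ and that subcubes of cells are cells.

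\begin{lemma}\label{lem:cell}
There is $\delta=\delta(\mathscr M)\in(0,\infty)$ with the following properties.
\begin{enumerate}[\rm(i)]
\item For $s\in(0,\delta)$ and $\varepsilon>0$, there is $C$ such that every cell satisfies $\nu(Q\setminus G_{s,C}(\ell_Q))\le\varepsilon\nu(Q)$.
\item For $\varepsilon>0$ and all sufficiently large $N$, there is a cell for which each of the sets
\[
 Y_n:=\Big\{x\in Q:\Big|\log_{16}\frac{V(x,\ell_Q)}{V(x,16^{-n}\ell_Q)}-\delta n\Big|\le\varepsilon N\Big\},\qquad1\le n\le N,
\]
satisfies $\nu(Y_n)\ge\nu(Q)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard a cell $Q\in\cD_j$ as a probability space with the measure $\nu/\nu(Q)$. On each subcube $Q'\in\cD_{j+n}$, put
\[
 \xi_n:=\log_{16}\frac{V(z_Q,\ell_Q)}{V(z_{Q'},\ell_{Q'})}.
\]
By doubling, the increments of $\xi_n$ are uniformly bounded, and $\xi_n$ differs by a bounded amount from the logarithm in (ii). Let $b_n$ be the infimum of $\mathbb E\xi_n$ over all cells. Since subcubes are cells,
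\begin{equation}\label{eq:super}
 \mathbb E(\xi_{m+n}-\xi_m\mid\cD_{j+m})\ge b_n.
\end{equation}
So $(b_n)$ is superadditive, and $b_n/n$ has a limit $\delta$. It is finite by doubling, and $\delta\ge d>0$.

Let $0<s<\delta$ and choose $L$ with $b_L>sL$. By \eqref{eq:super}, $(\xi_{mL}-mb_L)_{m\ge0}$ is a submartingale with bounded increments. Azuma's inequality gives
\begin{equation}\label{eq:azuma}
 \mathbb P(\xi_{mL}<smL)\le e^{-cm},
\end{equation}
with $c>0$ independent of the cell. Thus there is $m_0$ such that, outside a set of probability at most $\varepsilon$, we have $\xi_{mL}\ge smL$ for all $m\ge m_0$. This proves (i), since $V(x,\cdot)$ is monotone.

As $s<\delta$ is arbitrary in \eqref{eq:azuma} and $\xi_n$ is bounded below, we also have $\mathbb E(\delta n-\xi_n)_+=o(n)$, uniformly over all cells. Given $N$, choose a cell with $\mathbb E\xi_N\le b_N+1$. By \eqref{eq:super},
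\[
 \mathbb E\xi_n\le b_N+1-b_{N-n}=\delta n+o(N)
\]
uniformly in $n\le N$. The two estimates give $\max_{n\le N}\mathbb E|\xi_n-\delta n|=o(N)$, and Markov's inequality yields (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:vol}}

Given a cell $Q\in\cD_j$ as in Lemma \ref{lem:cell}(ii), put
\[
 R:=B(z_Q,4\ell_Q),\qquad k_n:=4(j+n),\qquad\cF_n:=\{B\in\cB_{k_n}:\tfrac12B\cap Y_n\ne\varnothing\}.
\]
The balls of $\cF_n$ lie in $R$ and cover $Y_n$. They satisfy
\begin{equation}\label{eq:size}
 r_B=16^{-n}\ell_Q,\qquad\mu(B)=16^{-\delta n+O(1+\varepsilon N)}\mu(R).
\end{equation}

\emph{Step 1: positive exponents are not exceptional.} Let $\gamma>0$. If $o_f(B)>\lambda r_B\mu(B)^\gamma$, then \eqref{eq:om} and (B5) give $\lambda\mu(B)^{1+\gamma}\lesssim|Df|(B)$. From a finite family of such balls, select a disjoint subfamily as in Section \ref{sec:Sob}. Since $d>0$, each selected ball $B'$ satisfies
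\[
 \sum_{B\in\cB:\ B\subset3B',\ r_B\le r_{B'}}\mu(B)^{1+\gamma}\lesssim\mu(B')^{1+\gamma}.
\]
Summing over the selected balls gives \eqref{eq:upper}.

\emph{Step 2: the bulk dimension.} Doubling makes $G_{s,C}(r)$ empty for large $s$, so $d_\mu<\infty$. Apply Lemma \ref{lem:cell} to the set of all pairs $(\mu,r)$. Every ball contains a cell of comparable size, so (i) gives $\delta\le d_\mu$.

Let $\gamma\in[-1/\delta,0]$, and suppose that $V^\gamma$ is admissible. Take a cell from (ii), and put $a_n:=\lfloor4|\gamma|\delta n\rfloor$. Then $0\le a_{n+1}-a_n\le4=k_{n+1}-k_n$. By \eqref{eq:size}, Lemma \ref{lem:stair} applies with $\lambda=\mu(R)^{-\gamma}$ and $\log M\lesssim1+\varepsilon N$. Since $\sum_{B\in\cF_n}\mu(B)\ge\mu(Y_n)\gtrsim\mu(R)$, it gives $N\lesssim1+\varepsilon N$. This is false for small $\varepsilon$ and large $N$. Hence
\[
 [-1/d_\mu,0]\subset[-1/\delta,0]\subset\cE(X).
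\]

\emph{Step 3: regular sets determine property $\mathrm R$.} Let $K_0$ be the constant of Proposition \ref{prop:up} for $\Lambda=1$. Enlarge it so that some ball has a $K_0$-cut, which is possible by (B4). For $K\ge K_0$, take $A$ and $T$ from Lemma \ref{lem:reg}. Let $\mathscr M_K$ consist of the pairs $(P(\Omega,\cdot),r)$ with $\Omega$ $(A,r)$-regular and $r\le2\diam X$. It is nonempty by Lemma \ref{lem:reg} with $U=\varnothing$. Put $\delta_K:=\delta(\mathscr M_K)$. We claim that
\begin{equation}\label{eq:RK}
 \mathrm R(s,K,1)\text{ holds for all }s\in(0,\delta_K).
\end{equation}

Apply Lemma \ref{lem:cell}(i) with $\varepsilon=1/(2T(K+1))$, and sum over the cubes with $r/640<\ell_Q\le r/40$. This gives $C\ge T$ such that
\begin{equation}\label{eq:most}
 P(\Omega,X\setminus G_{s,C}(r))\le\frac{P(\Omega)}{2T(K+1)}
\end{equation}
for all $(A,r)$-regular $\Omega$. Suppose that a $K$-cut $E$ of a ball $B$ of radius $r$ has $P(E,B\cap G_{s,C}(r))<\sigma(B)/C$. By outer regularity, there is an open set $U\supset B\cap G_{s,C}(r)$ with $P(E,U)\le\sigma(B)/T$. The set $\Omega$ of Lemma \ref{lem:reg} then satisfies, by \eqref{eq:most},
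\[
 \frac{\sigma(B)}T\le P(\Omega,B\setminus U)\le P(\Omega,X\setminus G_{s,C}(r))\le\frac{\sigma(B)}{2T}.
\]
This contradiction proves \eqref{eq:RK}.

\emph{Step 4: failure at the endpoint.} We claim that
\begin{equation}\label{eq:failK}
 -1/\delta_K\in\cE(X)\qquad\text{for all }K\ge K_0.
\end{equation}
In this step, constants may depend on $A$. Let $\gamma=-1/\delta_K$, and suppose that $\omega=V^\gamma$ is admissible. Take a cell of $\mathscr M_K$ from Lemma \ref{lem:cell}(ii), with regular set $\Omega$. Let $\eta:=(1-\dist(\cdot,R)/\ell_Q)_+$ and $f:=\eta\one_\Omega$. By (B2) and regularity, $|Df|(X)\lesssim\sigma(R)$.

Each $B\in\cF_n$ lies between two balls of comparable radius centred on $\supp P(\Omega,\cdot)$. Hence $P(\Omega,B)\lesssim\sigma(B)$. Moreover, $o_f(B)=1$ if the quantile parameter $\alpha$ is small in terms of $A$, a choice that \eqref{eq:upper} permits. We have
\[
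 \sum_{B\in\cF_n}\sigma(B)\gtrsim P(\Omega,Y_n)\ge\tfrac12P(\Omega,Q)\gtrsim\sigma(R).
\]
Since $\gamma\delta_K=-1$, \eqref{eq:size} gives
\[
 r_B\omega_B=16^{O(1+\varepsilon N)}\,\ell_Q\,\mu(R)^\gamma\qquad(B\in\cF_n,\ 1\le n\le N).
\]
Now \eqref{eq:layer} and \eqref{eq:upper} yield
\[
 N\sigma(R)\lesssim\sum_{n=1}^N\sum_{B\in\cF_n}\sigma(B)\lesssim(1+\varepsilon N)[o_f]_\omega\lesssim(1+\varepsilon N)\sigma(R).
\]
Again this is false for small $\varepsilon$ and large $N$, and \eqref{eq:failK} follows.

\emph{Step 5: identification of the threshold.} By \eqref{eq:RK} and Proposition \ref{prop:up}, no $\gamma<-1/\delta_{K_0}$ is exceptional. So \eqref{eq:failK} gives $\delta_K\ge\delta_{K_0}$ for all $K\ge K_0$, and then \eqref{eq:RK} gives $d_\partial\ge\delta_{K_0}$. Conversely, if $0<s<d_\partial$, then Proposition \ref{prop:up} shows that no $\gamma<-1/s$ is exceptional. By \eqref{eq:failK}, $\delta_{K_0}\ge s$. Thus $d_\partial=\delta_{K_0}$ and $\min\cE(X)=-1/d_\partial$.

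Step 2 now implies $d_\partial\le d_\mu$, and $d\le d_\partial$ is immediate from (B5). Finally, let $\Omega$ be $(A,r)$-regular, $x\in\supp P(\Omega,\cdot)$, and $t\le\ell\le r$. Then
\[
 V(x,t)/t\lesssim P(\Omega,B(x,t))\le P(\Omega,B(x,\ell))\lesssim V(x,\ell)/\ell.
\]
By Lemma \ref{lem:cell}(ii) with $n=N$, this forces $\delta_{K_0}\ge1$. The proof of Theorem \ref{thm:vol} is complete.\qed

\section{Weighted spaces and exceptional sets}\label{sec:ex}

\subsection{Muckenhoupt weights}

Recall that $w\in A_1(\mu_0)$ means that $w>0$ and $w_B:=\fint_Bw\,d\mu_0\lesssim\operatorname{ess\,inf}_Bw$ for all balls $B$. The measure $\mu=w\mu_0$ is then doubling. It inherits the $1$-Poincar\'e inequality through the pointwise characterization of that inequality by maximal functions \cite[Theorem 8.1.7]{HKST}, because $\fint_Bg\,d\mu_0\lesssim\fint_Bg\,d\mu$ for $g\ge0$. We also use the $A_\infty$ property \cite[Chapter I]{ST}: there is $\varepsilon>0$ such that $\mu(Y)/\mu(B)\lesssim(\mu_0(Y)/\mu_0(B))^\varepsilon$ for measurable $Y\subset B$.

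\begin{proof}[Proof of Corollary \ref{cor:A1}]
We may assume that $X$ is geodesic. The $A_1$ condition gives $V(x,t)\gtrsim(t/r)^DV(x,r)$ for $t\le r$. So $G_{s,C}(r)$ is empty for $s>D$, and $d_\mu\le D$. By Theorem \ref{thm:vol}, it suffices to verify $\mathrm R(D,K,1)$ for every $K$.

Let $P_0$ denote perimeter with respect to $\mu_0$. If $w\ge c>0$ almost everywhere on an open set, then $P(E,\cdot)\ge cP_0(E,\cdot)$ on that set, by the definition of total variation.

Let $E$ be a $K$-cut, for $\mu$, of a ball $B$ of radius $r$. By the $A_\infty$ property and (B5) for $\mu_0$, we have $P_0(E,B)\ge c_Kr^{D-1}$ with $c_K>0$. Each $x\in B\setminus G_{D,C}(r)$ is the centre of a ball $B'$ with $w_{B'}\gtrsim Cw_B$. On the union $U$ of these balls, $w\gtrsim Cw_B$ almost everywhere. Hence
\[
 P_0(E,U)\lesssim\frac{P(E)}{Cw_B}\lesssim\frac KC\,r^{D-1}.
\]
For large $C$ we get $P_0(E,B\setminus U)\ge\frac12c_Kr^{D-1}$, and therefore
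\[
 P(E,B\cap G_{D,C}(r))\ge P(E,B\setminus U)\gtrsim c_Kw_Br^{D-1}\sim c_K\sigma(B).
\]
This is $\mathrm R(D,K,1)$.
\end{proof}

\subsection{Prescribed exceptional sets}

We glue two weighted squares along a Cantor set. The weight makes this set a boundary of finite perimeter, and its dimension is allowed to vary with the scale.

\begin{proof}[Proof of Theorem \ref{thm:any}]
\emph{Step 1: the space.} Let $\Xi\subset\mathbb N$, to be chosen in Step 4, and put $n_k:=\#(\Xi\cap[1,k])$ for $k\in\mathbb Z$. Let $Y:=[0,1]^2$ and
\[
 S:=\Big\{\Big(\sum_{k\in\Xi}\epsilon_k2^{-k},\,0\Big):\epsilon_k\in\{0,1\}\Big\}.
\]
Let $\nu$ be the probability measure on $S$ given by independent fair digits. Then $\nu(B(x,2^{-k}))\sim2^{-n_k}$ for $x\in S$. Define
\[
 w(y):=2^{k-n_k}\qquad\text{if }2^{-k-1}<\dist(y,S)\le2^{-k}.
\]

Consider a ball of $Y$ of radius comparable to $2^{-j}$ whose double meets $S$. Since $k-n_k$ is nondecreasing, $w\gtrsim2^{j-n_j}$ on this ball. The points of the ball within distance $2^{-k}$ of $S$ have area $\lesssim2^{n_k-n_j}4^{-k}$. Summing over $k\ge j-O(1)$, we see that the integral of $w$ over the ball is comparable to $2^{-j-n_j}$. On all other balls, $w$ is comparable to a constant. Thus $w$ is an $A_1$ weight on $Y$.

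Let $X$ consist of two copies of $Y$ glued along $S$, with the length metric and with the measure $\mu=w\,dy$ on each copy. This space is compact and geodesic. A ball of $X$ has measure comparable to that of the ball of $Y$ with the same centre and radius, so $\mu$ is doubling. Every ball contains a ball of comparable radius on which $w$ is comparable to a constant. This gives $d_\mu\ge2$, and $d_\mu\le2$ follows as in the preceding proof. If a ball $B$ of $X$ meets $S$ and $r_B\sim2^{-k}$, then
\begin{equation}\label{eq:S}
 \mu(B)\sim2^{-k-n_k},\qquad\sigma(B)\sim\nu(2B).
\end{equation}

\emph{Step 2: the Poincar\'e inequality.} Let $f$ be Lipschitz on $X$, with restrictions $f_1,f_2$ to the two copies. For $x\in S$ and $j,k\ge0$, put
\[
 W_k(x):=\{y\in Y:|y-x|<2^{-k},\ y_2>2^{-k-2}\},\qquad
 g_j(x):=\sum_{i=1}^2\sum_{k\ge j}2^k\int_{W_k(x)}|\nabla f_i|\,dy.
\]
The sets $W_k(x)$ are convex, consecutive ones overlap in a fixed proportion of their area, and $w\sim2^{k-n_k}$ on $W_k(x)$. The Euclidean Poincar\'e inequality and telescoping give
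\[
 \Big|f(x)-\fint_{W_j(x)}f_i\,dy\Big|\lesssim g_j(x).
\]

For a ball $B$ of $X$, let $\widetilde B$ be the ball of $Y$ with the same centre and radius $3r_B$. Suppose that $B$ meets $S$, and let $j\ge0$ be the least integer with $2^{-j}\le r_B$. For $x\in S\cap2B$ we have $W_j(x)\subset\widetilde B$, and hence
\begin{equation}\label{eq:glue}
 m_f(B)\lesssim m_{f_1}(\widetilde B)+m_{f_2}(\widetilde B)+\inf_{S\cap2B}g_j.
\end{equation}
Here mean oscillations on $Y$ are taken with respect to $w\,dy$. If $B$ misses $S$, it lies in one copy, and \eqref{eq:glue} holds without the last term.

A point $y$ can lie in $W_k(x)$ only if $2^{-k}\sim y_2$, and then $2^k\nu(\{x:y\in W_k(x)\})\lesssim w(y)$. By Fubini's theorem,
\begin{equation}\label{eq:trace}
 \int_{S\cap2B}g_j\,d\nu\lesssim\sum_{i=1}^2\int_{\widetilde B}|\nabla f_i|\,w\,dy,\qquad
 \int_Sg_0\,d\nu\lesssim\int_X\Lip f\,d\mu.
\end{equation}
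Combine \eqref{eq:S}--\eqref{eq:trace} with the Poincar\'e inequality of $(Y,w\,dy)$. This gives $m_f(B)\lesssim r_B\fint_{5B}\Lip f\,d\mu$ when $B$ meets $S$. When $B$ misses $S$, the same bound is the inequality on one copy. In a complete doubling space, this inequality for Lipschitz functions implies the $1$-Poincar\'e inequality \cite[Theorem 2]{Ke}.

\emph{Step 3: a criterion.} By Theorem \ref{thm:vol}, $\cE(X)\cap[-\frac12,\infty)=[-\frac12,0]$. Let $\gamma<-\frac12$, $\omega=V^\gamma$, and $\beta:=1/|\gamma|-1\in(-1,1)$. By \eqref{eq:S}, the balls $B\in\cB_k$ that meet $S$ satisfy
\[
 r_B\omega_B\sim h_k:=2^{|\gamma|(n_k-\beta k)}.
\]
We claim that $\gamma\notin\cE(X)$ if and only if
\begin{equation}\label{eq:mult}
 \sup_{t\in\mathbb R}\#\{k\in\mathbb N:t<n_k-\beta k\le t+1\}<\infty.
\end{equation}

Let $f$ be the characteristic function of one copy. The $2^{-k}$-neighbourhood of $S$ has measure $\lesssim2^{-k}$, so $|Df|(X)<\infty$. If $B\in\cB_k$ and $\frac12B$ meets $S$, then $o_f(B)=1$, provided that $\alpha$ is small. By \eqref{eq:S}, the sum of $\sigma(B)$ over these balls is $\gtrsim1$ for each $k$. Hence \eqref{eq:upper} and \eqref{eq:layer} imply \eqref{eq:mult}.

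Conversely, assume \eqref{eq:mult}, and let $f$ be Lipschitz. By \eqref{eq:om} and \eqref{eq:glue}, $o_f\lesssim c^1+c^2+c^0$. Here $c_B^i:=m_{f_i}(\widetilde B)$ for $i=1,2$, while $c_B^0:=\inf_{S\cap2B}g_0$ if $B$ meets $S$ and $c_B^0:=0$ otherwise.

Apply Step 1 of the proof of Lemma \ref{lem:disc} in $Y$ to the balls $\widetilde B$ of radius at most $\frac1{20}\diam Y$. It bounds their contribution to $[c^i]_\omega$ by the weak-type norm of $m_{f_i}$ on $Y$. Since $\gamma<-\frac12$, Corollary \ref{cor:A1} shows that this norm is $\lesssim\int_X\Lip f\,d\mu$. There are boundedly many larger balls, and each contributes at most $\sigma(B)c_B^i\lesssim\int_X\Lip f\,d\mu$. For $c^0$, we use \eqref{eq:S}, \eqref{eq:mult}, and \eqref{eq:trace}:
\[
 \lambda\sum_{B:\ c_B^0>\lambda r_B\omega_B}\omega_B\mu(B)
 \lesssim\int_S\ \sum_{k:\ \lambda h_k<Cg_0(x)}\lambda h_k\,d\nu(x)
 \lesssim\int_Sg_0\,d\nu\lesssim\int_X\Lip f\,d\mu.
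\]
By Lemma \ref{lem:disc}, $\cN_{1,\omega}(\Delta f)\lesssim\int_X\Lip f\,d\mu$ for Lipschitz $f$. Fatou's lemma and the definition of total variation give $\cN_{1,\omega}(\Delta f)\lesssim|Df|(X)$ for all $f$. The claim follows.

\emph{Step 4: the choice of $\Xi$.} The set
\[
 \Sigma':=\{1/|\gamma|-1:\gamma\in\Sigma,\ \gamma\le-\tfrac12\}
\]
is a compact subset of $[0,1]$ containing $1$. Choose $\beta_j\in\Sigma'$ so that every point of $\Sigma'$ is a subsequential limit. Put $p_1:=0$ and $p_{j+1}:=p_j+j+j^2$. Define $\Xi$ by requiring that
\[
 n_{p_j+i}=n_{p_j}+\lfloor\beta_ji\rfloor\qquad(0\le i\le j)
\]
and that all integers in $(p_j+j,p_{j+1}]$ belong to $\Xi$.

Fix $\beta\in(-1,1)$ and write $v_k:=n_k-\beta k$. For $i\le j$ we have $|v_{p_j+i}-v_{p_j}|\le1+|\beta_j-\beta|i$. Hence \eqref{eq:mult} fails if $\beta\in\Sigma'$.

Suppose that $\beta\notin\Sigma'$. On each of the two parts of a block $[p_j,p_{j+1}]$, the sequence $v_k$ is within $1$ of an affine function whose slope has modulus at least $\dist(\beta,\Sigma')>0$. So each block contributes a bounded number of indices to \eqref{eq:mult}. On the $j$th block, $v_{p_j}-2j\le v_k\le v_{p_{j+1}}+2j$, and
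\[
 v_{p_{j+1}}-v_{p_j}\ge(1-\beta)j^2-2j.
\]
Thus a unit interval meets the values of boundedly many blocks, and \eqref{eq:mult} holds. By Step 3, $\cE(X)=\Sigma$. This completes the proof of Theorem \ref{thm:any}.
\end{proof}

\end{document}
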